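\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\ch}{ch}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\LL}{\mathfrak L}
\newcommand{\F}{\mathcal F}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Twisted Fermionic Sums and Fusion Products\\ without Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lin's theorem that the restricted and unrestricted $q$-graded fermionic sums of Hatayama et al.\ agree in the twisted affine types other than $A_{2r}^{(2)}$. The unwanted terms cancel in groups in which a single node of the Dynkin diagram varies, and the cancellation follows from the finite $q$-binomial theorem and a degree count. No quantum $Q$-system or cluster algebra is needed. We then deduce, with full proofs, Lin's fermionic formula for fusion products of twisted Kirillov--Reshetikhin modules and the graded twisted $Q$-system.

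\medskip\noindent
\emph{Key words:} fermionic sums; Gaussian binomials; Kirillov--Reshetikhin modules; fusion products.

\noindent
\emph{2020 Mathematics Subject Classification:} 17B67; 17B10; 05A30.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Kirillov--Reshetikhin (KR) modules came with a conjectural formula, suggested by the Bethe ansatz, for the multiplicities in their tensor products \cite{KR87}. Hatayama et al.\ studied two $q$-graded forms of this formula, first in untwisted types \cite{HKOTY99} and then in twisted types \cite{HKOTT02}. The sum $M$ runs over configurations with nonnegative vacancy numbers and is visibly positive. The sum $\tilde M$ drops this restriction and contains terms of both signs. It is $\tilde M$, at $q=1$, that one obtains from the $Q$-system for KR characters, which was established by Nakajima \cite{Nak03} and Hernandez \cite{Her10}. The equality $M=\tilde M$ is \cite[Conjecture~4.3]{HKOTT02}.

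In untwisted types, Di Francesco and Kedem proved this equality at $q=1$ \cite{DFK08}. Combined with an upper bound of Ardonne and Kedem \cite{AK07}, it determines the graded multiplicities in Feigin--Loktev fusion products \cite{FL99} of KR-modules. The graded equality was proved in \cite{DFK14} for simply-laced types, in \cite{Lin21} for the other untwisted types, and in \cite{Lin25} for twisted types other than $A_{2r}^{(2)}$. These three proofs write $\tilde M$ as a constant term in a quantum torus, factor the generating function into solutions of a quantum $Q$-system, and apply the Laurent property of quantum cluster algebras \cite{BZ05}.

Here we reprove the three main theorems of \cite{Lin25}. The central one, $M=\tilde M$, turns out to be an elementary statement about Gaussian binomials.

\subsection{Main results}\label{sec:main}

Let $\g$ be a simply-laced simple Lie algebra not of type $A_{2r}$, and let $\sigma$ be a diagram automorphism of order $\kappa>1$. Denote the simple roots and fundamental weights of $\g^\sigma$ by $\alpha_a$ and $\omega_a$, $a\in I$, and put $C_{ab}=\alpha_b(\alpha_a^\vee)$. Set $d_a=1$ if $\alpha_a$ is short and $d_a=\kappa$ if it is long. Then $d_aC_{ab}=d_bC_{ba}$. We write $q_a=q^{d_a}$.

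A \emph{configuration} is a finitely supported family $\mm=(m_{a,i})_{a\in I,\,i\ge1}$ of nonnegative integers. Fix another such family $\nn$, and define, for $i\geq0$,
\begin{gather*}
N_{a,i}=\sum_j\min(i,j)\,m_{a,j},\qquad P_{a,i}=\sum_j\min(i,j)\,n_{a,j},\qquad p_{a,i}=P_{a,i}-\sum_bC_{ab}N_{b,i}.
\end{gather*}
The $p_{a,i}$ are the \emph{vacancy numbers}. The term attached to $\mm$ is
\[
T(\mm)=q^{Q(\mm,\nn)}\prod_{a,i}\qb{p_{a,i}+m_{a,i}}{m_{a,i}}_{q_a},\qquad
Q(\mm,\nn)=\sum_{a,i}d_am_{a,i}\Bigl(\frac12\sum_bC_{ab}N_{b,i}-P_{a,i}\Bigr),
\]
with the binomials as in \eqref{eq:binom}. Put $|\mm|=\sum i\,m_{a,i}\alpha_a$ and $\Lambda_\nn=\sum i\,n_{a,i}\omega_a$. For an integral weight $\lambda=\sum\ell_a\omega_a$, the two fermionic sums are
\[
\tilde M_{\lambda,\nn}(q^{-1})=\sum_{|\mm|=\Lambda_\nn-\lambda}T(\mm),\qquad
M_{\lambda,\nn}(q^{-1})=\sum_{\substack{|\mm|=\Lambda_\nn-\lambda\\ \text{all }p_{a,i}\ge0}}T(\mm).
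\]
The condition $|\mm|=\Lambda_\nn-\lambda$ is the vanishing of the total spin in \cite{Lin25}. It says that $p_{a,i}=\ell_a$ for large $i$. The following are Theorems~1.1--1.3 of \cite{Lin25}.

\begin{Theorem}\label{thm:1}
For every $\nn$ and every dominant $\lambda$, we have $M_{\lambda,\nn}(q^{-1})=\tilde M_{\lambda,\nn}(q^{-1})$.
\end{Theorem}

Next, let $\F_\nn=\bigoplus_s\F_\nn[s]$ be a fusion product of KR-modules over $\g[t]^\sigma$ in which $\KR^\sigma_{a,i}$ occurs $n_{a,i}$ times. Write $\ch_q\F_\nn=\sum_sq^s\ch\F_\nn[s]=\sum_\lambda\mathcal M_{\lambda,\nn}(q)\ch V(\lambda)$, where $V(\lambda)$ is the irreducible $\g^\sigma$-module of highest weight $\lambda$.

\begin{Theorem}\label{thm:2}
For every $\nn$ and every dominant $\lambda$, we have $\mathcal M_{\lambda,\nn}(q)=M_{\lambda,\nn}(q)$.
\end{Theorem}

\begin{Theorem}\label{thm:3}
Let $a\in I$ and $i\ge1$, and let $K_{a,i}$ be the fusion product of $-C_{ba}$ copies of $\KR^\sigma_{b,i}$ for each $b\ne a$. Then
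\[
\ch_q\bigl(\KR^\sigma_{a,i+1}*\KR^\sigma_{a,i-1}\bigr)=\ch_q\bigl(\KR^\sigma_{a,i}*\KR^\sigma_{a,i}\bigr)-q^{d_ai}\ch_qK_{a,i}.
\]
\end{Theorem}

To prove Theorem~\ref{thm:1}, we look at the largest index at which a vacancy number is negative, as in the downward induction of \cite{DFK08}. We then freeze every node but one. The frozen nodes contribute only polynomial factors of controlled degree, and a rank one lemma shows that the remaining sum is zero. This reduction and the lemma (Proposition~\ref{prop:class} and Lemma~\ref{lem:rank1}) are, to our knowledge, new. They replace the quantum $Q$-system, the factorization and the Laurent property.

Theorem~\ref{thm:2} follows the plan of \cite{AK07,DFK08,Lin25}: an upper bound, followed by a count at $q=1$. Both steps are proved below. Apart from the definition of the modules, the only result we import is the ungraded $Q$-system, Proposition~\ref{prop:Q}. The constant term formula of \cite{Lin25}, a by-product of its method, is not rederived here.

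\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:upper} proves the upper bound. The proof of Theorem~\ref{thm:1} occupies Sections~\ref{sec:rank1} and~\ref{sec:proof1}. It depends only on Section~\ref{sec:binom} and can be read first. Theorem~\ref{thm:2} is proved in Section~\ref{sec:proof2}, and Theorem~\ref{thm:3} in Section~\ref{sec:graded}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian binomials and configurations}\label{sec:binom}

For $e,m\in\Z$, put
\begin{equation}\label{eq:binom}
\qb em_q=\prod_{j=1}^m\frac{1-q^{e-m+j}}{1-q^j}\quad(m\ge0),\qquad \qb em_q=0\quad(m<0).
\end{equation}
This is the binomial of \cite{HKOTT02,Lin25}, with the common factors of the infinite products cancelled. For $m\ge0$ it is a polynomial of degree $m$ in $q^e$. We omit the subscript when the base is $q$. The Pascal rule and the finite $q$-binomial theorem read
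\begin{gather}
\qb em=q^m\qb{e-1}m+\qb{e-1}{m-1},\label{eq:pascal}\\
\sum_{m}\qb{p+m}mz^m=\prod_{j=1}^{-p-1}(1-q^{-j}z)\qquad(p<0).\label{eq:qbt}
\end{gather}
Since $N_{a,i}-N_{a,i-1}=\sum_{j\ge i}m_{a,j}$, we have
\begin{equation}\label{eq:N}
m_{a,i}=2N_{a,i}-N_{a,i-1}-N_{a,i+1},\qquad \sum_im_{a,i}N_{a,i}=\sum_{i\ge1}(N_{a,i}-N_{a,i-1})^2.
\end{equation}
A configuration is thus the same as a family of concave, eventually constant integer sequences $(N_{a,i})_{i\ge0}$ starting at $0$.

\subsection{Twisted currents}

Let $\g=\n_-\oplus\h\oplus\n_+$, and let $f_c$ be the Chevalley generators of $\n_-$. We identify $I$ with a connected set of nodes of $\g$ meeting each $\sigma$-orbit once, and we fix a total order on $I$. Then $d_a=\kappa$ exactly when $\sigma$ fixes $a$. When $C_{ab}<0$, put $k_{ab}=-d_aC_{ab}=\max(d_a,d_b)$. Let $\xi$ be a primitive $\kappa$-th root of unity. The Dynkin diagrams show that, for $a,b\in I$,
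\begin{equation}\label{eq:diagram}
[\sigma^sf_a,f_b]\ne0\quad\Longrightarrow\quad C_{ab}<0\ \text{ and }\ \xi^{sk_{ab}}=1 .
\end{equation}
The twisted loop algebra $\g[t^{\pm1}]^\sigma$ is spanned by the elements $u[n]$ below, and $\g[t]^\sigma$ by those with $n\ge0$:
\[
u[n]=\sum_{s=0}^{\kappa-1}\xi^{-sn}\sigma^s(u)\otimes t^n,\qquad u(x)=\sum_{n\in\Z}u[n]x^{-n}\qquad(u\in\g).
\]
The series $f_a(x)$ involves only powers of $x^{d_a}$. Expanding the bracket gives $[u[n],w[l]]=\sum_s\xi^{-sn}[\sigma^su,w][n+l]$. With $\delta(z)=\sum_{n\in\Z}z^n$, this is
\begin{equation}\label{eq:comm}
[u(x),w(y)]=\sum_{s=0}^{\kappa-1}\delta(\xi^sx/y)\,[\sigma^su,w](y).
\end{equation}
So $f_a(x)$ and $f_b(y)$ commute if $C_{ab}\ge0$. Otherwise their commutator is killed by $x^{k_{ab}}-y^{k_{ab}}$.

The $f_a[n]$ with $n\ge0$ generate $\n_-[t]^\sigma$. Indeed, if $\beta$ is a nonsimple positive root and $\beta(\alpha_a^\vee)>0$, then by $\mathfrak{sl}_2$-theory $\operatorname{ad}f_a[0]$ maps the weight space $\alpha_a-\beta$ of $\g[t]^\sigma$ onto the weight space $-\beta$.

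\subsection{Kirillov--Reshetikhin modules and fusion products}

For a node $c$ of $\g$ with fundamental weight $\varpi_c$, the finite-dimensional $\g[t]$-module $\KR_{c,i}$ \cite{CM06} is generated by a vector $v$ of weight $i\varpi_c$ with relations
\begin{equation}\label{eq:KR}
\n_+[t]v=0,\qquad t\h[t]v=0,\qquad (f_{c'}\otimes t^n)v=0\quad(n\ge\delta_{cc'}),\qquad f_c^{i+1}v=0.
\end{equation}
For $a\in I$ and $z\in\C^*$, the module $\KR^\sigma_{a,i}(z)$ is the pullback of $\KR_{a,i}$ under $t\mapsto t+z$, restricted to $\g[t]^\sigma$. If the $z_l^\kappa$ are distinct, then $\bigotimes_l\KR^\sigma_{a_l,i_l}(z_l)$ is generated over $\g[t]^\sigma$ by $v=\bigotimes_lv_l$ \cite[Proposition~6.3]{KV16}. The degree in $t$ on $U(\g[t]^\sigma)$ then filters this module, and the \emph{fusion product} is the associated graded module. By the PBW theorem, it is spanned by monomials in the $f_a[n]$, $n\geq 0$, applied to $v$.

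We quote the $Q$-system for the untwisted modules. It goes back to \cite{Nak03}; for the modules \eqref{eq:KR}, see \cite[Section~5]{CV15}.

\begin{Proposition}\label{prop:Q}
For $i\ge1$, we have $(\ch\KR_{c,i})^2=\ch\KR_{c,i-1}\ch\KR_{c,i+1}+\prod_{c'}\ch\KR_{c',i}$, where $c'$ runs over the neighbours of $c$.
\end{Proposition}

Let $\chi_{a,i}$ be the restriction of $\ch\KR_{a,i}$ to $\h^\sigma$. Nodes in one orbit give the same restriction, and $a$ has $-C_{ba}$ neighbours in the orbit of $b\neq a$. Hence
\begin{equation}\label{eq:Q}
\chi_{a,i}^2=\chi_{a,i-1}\chi_{a,i+1}+\prod_{b\ne a}\chi_{b,i}^{-C_{ba}},\qquad\chi_{a,0}=1.
\end{equation}

\section{An upper bound for twisted fusion products}\label{sec:upper}

This section is devoted to the following inequality, which is \cite[Theorem~3.1]{Lin25}.

\begin{Theorem}\label{thm:upper}
For dominant $\lambda$, we have $\mathcal M_{\lambda,\nn}(q)\le M_{\lambda,\nn}(q)$ coefficientwise.
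\end{Theorem}

The method is the functional realization of Feigin and Stoyanovsky \cite{FS94}, as developed in \cite{AKS06,AK07,Lin25}. Like Naoi \cite{Nao17}, we work in the graded module itself. We need only an embedding into a space of functions, and \eqref{eq:comm} lets us treat all root lengths at once.

\subsection{Matrix elements}

Write $\F=\F_\nn$ and $\LL=\n_-[t^{\pm1}]^\sigma$, and let $\widehat\F=U(\LL)\otimes_{U(\LL_{\ge0})}\F$, where subscripts refer to the degree in $t$. The degrees in $\widehat\F$ are bounded above, so $f_a(x)w\in\widehat\F((x))$ for every $w\in\widehat\F$. By the PBW theorem, $\widehat\F/\LL_{\le0}\widehat\F=\F/\n_-^\sigma\F$. Let $\mathcal C$ be the dual of the $\lambda$-weight space of this quotient, viewed as a space of functionals on $\widehat\F$. Then $\mathcal M_{\lambda,\nn}(q)=\sum_s\dim\mathcal C[s]\,q^s$.

We may assume that $\Lambda_\nn-\lambda=\sum r_a\alpha_a$ with integers $r_a\ge0$, since otherwise $\mathcal C=0$. Take $r_a$ variables of \emph{colour} $a$ for each $a$. Put $\Delta=\prod(x^{k_{ab}}-y^{k_{ab}})$, the product being over variables $x$, $y$ of colours $a<b$ with $C_{ab}<0$. List the variables in any order as $x_1,\dots,x_r$, with colours $c_1,\dots,c_r$. For $\phi\in\mathcal C$, define
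\[
G=\phi\bigl(f_{c_1}(x_1)\cdots f_{c_r}(x_r)v\bigr)\in\C((x_1))\cdots((x_r)),\qquad g=\Delta G.
\]
By \eqref{eq:comm}, $g$ does not depend on the order. Listing a variable last shows that its exponents in $g$ are bounded below, and listing it first shows that they are bounded above. So $g$ is a Laurent polynomial, symmetric in each colour, in which a variable $x$ of colour $a$ occurs only through $x^{d_a}$. Each $G$ is the expansion of $g/\Delta$ in the field displayed above, so $\phi\mapsto g$ is injective. If $\phi\in\mathcal C[s]$, then $g/\Delta$ is homogeneous of degree $-s$.

\begin{Lemma}\label{lem:g}
The function $g$ has the following properties.
\begin{enumerate}
\item[$(1)$] The degree of $g/\Delta$ in a variable of colour $a$ is at most $-d_a$.
\item[$(2)$] If $i$ variables of colour $a$ are set equal to $y$, then $y^{d_a(P_{a,i}-i)}g$ is regular at $y=0$.
\item[$(3)$] Let $x_1,x_2$ have colour $a$ and $y$ have colour $b$, where $C_{ab}<0$, and let $\zeta^{k_{ab}}=1$. Then $g$ vanishes on $y=\zeta x_1=\zeta x_2$.
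\end{enumerate}
\end{Lemma}

\begin{proof}
(1) List the variable first, and use that $\phi$ kills $f_a[n]\widehat\F$ for $n\le0$.

(2) Put $Y=y^{d_a}$, and write $f_a(y)=f^++f^-$, where $f^+$ contains the modes $n\ge0$. Let $E_l$ denote $f_a[0]$ acting in the $l$-th tensor factor. By \eqref{eq:KR} and the commutativity of the $f_a[n]$, in the tensor product we have
\[
(f^+)^jv=\Bigl(\sum_{l:\,a_l=a}\frac{Y}{Y-z_l^{d_a}}\,E_l\Bigr)^jv,\qquad E_l^{i_l+1}v=0 .
\]
So $Y^{-j}(f^+)^jv$ becomes a polynomial in $Y$ after multiplication by $\prod_{l:\,a_l=a}(Y-z_l^{d_a})^{\min(j,i_l)}$, which is monic of degree $P_{a,j}$. Therefore, for $s>P_{a,j}-j$, the coefficient of $Y^{-s}$ in $(f^+)^jv$ is a combination of the coefficients of $Y^{-s'}$ with $s'<s$. These have lower degree in $t$, so that coefficient is zero in $\F$. Thus $(f^+)^jv\in Y^{j-P_{a,j}}\F[Y]$. Now $f^-$ is a power series divisible by $Y$, and $P_{a,j}\le P_{a,i}$ for $j\le i$. Hence
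\[
f_a(y)^iv=\sum_j\binom ij(f^-)^{i-j}(f^+)^jv\in Y^{i-P_{a,i}}\widehat\F[[Y]].
\]
Listing the $i$ variables last gives the claim.

(3) Put $\Delta'=\Delta/\bigl((y-\zeta x_1)(y-\zeta x_2)\bigr)$. By \eqref{eq:comm},
\[
D:=[f_a(x_1),[f_a(x_2),f_b(y)]]=\sum_{s,s'}\delta(\xi^sx_1/y)\,\delta(\xi^{s'}x_2/y)\,[\sigma^sf_a,[\sigma^{s'}f_a,f_b]](y).
\]
The last bracket is symmetric in $s,s'$. By \eqref{eq:diagram} and the Serre relations of $\g$, it vanishes unless $\xi^s$ and $\xi^{s'}$ are distinct $k_{ab}$-th roots of unity. One of them then differs from $\zeta$, so a factor of $\Delta'$ kills the term. Thus $\Delta'D=0$. Now insert the four products making up $\Delta'D$ into the matrix element. They give the four expansions of $g/\bigl((y-\zeta x_1)(y-\zeta x_2)\bigr)$, whose alternating sum is $g\,y^{-2}\delta(\zeta x_1/y)\delta(\zeta x_2/y)$. This is zero, which proves (3).
\end{proof}

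\subsection{Proof of Theorem \ref{thm:upper}}

Let $|\mm|=\Lambda_\nn-\lambda$. Divide the variables of colour $a$ into \emph{strings}, with $m_{a,i}$ strings of length $i$. Let $\varphi_\mm$ replace the variables of each string by a single variable, which we also use to name the string. Regard $\mm$ as a tuple of partitions, and order these tuples lexicographically. Put
\[
\Gamma_\mm=\{\phi\in\mathcal C:\varphi_{\mm'}(g)=0\text{ for all }\mm'>\mm\}.
\]
These graded subspaces filter $\mathcal C$. For the least $\mm$, the map $\varphi_\mm$ is the identity. So the successive quotients are the images of the $\Gamma_\mm$ under $\phi\mapsto\varphi_\mm(g/\Delta)$.

Fix $\phi\in\Gamma_\mm$ and two strings $y,y'$, of colours $a,b$ and lengths $i\ge j$.

Suppose that $a=b$, and use the variables $X=x^{d_a}$ and $Y=y^{d_a}$. Collapse all strings except $y'$, whose variables $X_1,\dots,X_j$ remain free. The result vanishes at $X_1=Y$, because this is a specialization $\varphi_{\mm'}$ with $\mm'>\mm$. Differentiating that identity in $Y$ and using symmetry, we see that the $X_1$-derivative vanishes there too. The same holds for $X_2,\dots,X_j$. So $(y^{d_a}-y'^{d_a})^{2j}$ divides $\varphi_\mm(g)$.

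Suppose that $C_{ab}<0$. Let $x_1,\dots,x_i$ be the variables of $y$, let $x'$ be a variable of $y'$, and let $\zeta^{k_{ab}}=1$. Multiply $g$ by a monomial to make it a polynomial, and expand it in the differences $x'-\zeta x_s$. By Lemma~\ref{lem:g}(3), each monomial contains at least $i-1$ of these differences. After collapsing $y$, the function $g$ is therefore divisible by $(x'-\zeta y)^{i-1}$ for every $x'$ and $\zeta$. So $(y^{k_{ab}}-y'^{k_{ab}})^{(i-1)j}$ divides $\varphi_\mm(g)$, while the same factor has exponent $ij$ in $\varphi_\mm(\Delta)$.

These two facts and Lemma~\ref{lem:g}(2) give $\varphi_\mm(g/\Delta)=h_\mm h$, where $h$ is a polynomial and
\[
h_\mm=\prod_yy^{d_a(i-P_{a,i})}\prod_{\substack{\{y,y'\}\\ a=b}}(y^{d_a}-y'^{d_a})^{2\min(i,j)}\prod_{\substack{(y,y')\\ a<b,\ C_{ab}<0}}(y^{k_{ab}}-y'^{k_{ab}})^{-\min(i,j)}.
\]
Here $y$ has colour $a$ and length $i$, and $y'\neq y$ has colour $b$ and length $j$. The polynomial $h$ depends only on the $y^{d_a}$, and it is symmetric in strings of equal colour and length. Since $k_{ab}=-d_aC_{ab}$,
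\[
\deg_yh_\mm=d_a(i-P_{a,i})+2d_a(N_{a,i}-i)+\sum_{b\ne a}d_aC_{ab}N_{b,i}=-d_a(i+p_{a,i}).
\]
In the total degree each pair of strings is counted once, which gives $\deg h_\mm=Q(\mm,\nn)$. By Lemma~\ref{lem:g}(1), $\deg_y(h_\mm h)\le-d_ai$. So $h$ has degree at most $p_{a,i}$ in $y^{d_a}$.

In particular, $h\ne0$ forces $p_{a,i}\ge0$ whenever $m_{a,i}>0$. When $m_{a,i}=0$, we have
\[
2p_{a,i}-p_{a,i-1}-p_{a,i+1}=n_{a,i}-\sum_{b\ne a}C_{ab}m_{b,i}\ge0 .
\]
As $p_{a,0}=0$ and $p_{a,i}=\ell_a\ge0$ for large $i$, concavity then gives $p_{a,i}\ge0$ for all $a,i$. For such $\mm$, the space of all products $h_\mm h$ with $h$ as above has Hilbert series $T(\mm)$. Summing over $\mm$ yields $\mathcal M_{\lambda,\nn}(q^{-1})\le M_{\lambda,\nn}(q^{-1})$. \qed

\section{Cancellation in graded fermionic sums}

We first prove a vanishing statement in rank one, and then apply it to one node at a time.

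\subsection{A rank one lemma}\label{sec:rank1}

The symmetry $\qb em=\qb e{e-m}$ fails for $e<0$. We need the error term. Put
\[
H_e(z)=\prod_{j=1}^{-e-1}\frac{z-q^j}{1-q^j}\quad(e<0),\qquad H_e(z)=0\quad(e\ge0).
\]

\begin{Lemma}\label{lem:reflect}
For all $e,m\in\Z$, we have
\[
\qb em=\qb e{e-m}+(-1)^mq^{-\binom{m+1}2}H_e(q^{-m}).
\]
\end{Lemma}

\begin{proof}
The case $e\ge0$ is the usual symmetry. Let $e=-d-1<0$, and call the last term $\theta(m)$. For $m\ge0$, we have $\qb e{e-m}=0$ and
\[
\qb em=\prod_{j=1}^m\frac{1-q^{-d-j}}{1-q^j}=(-1)^mq^{-\binom{m+1}2}q^{-dm}\qb{m+d}d=\theta(m).
\]
For $e<m<0$, all three terms vanish. The case $m\le e$ follows from the first case and the identity $\theta(e-m)=-\theta(m)$. To check this identity, use $q^{m-e}-q^j=-q^{m+j}(q^{-m}-q^{d+1-j})$ and $\binom{e-m+1}2=\binom{m+1}2+md+\binom{d+1}2$.
\end{proof}

Let $P_0=0,P_1,P_2,\dots$ be integers, and let $F_1,F_2,\dots$ be polynomials over a field containing $\mathbb Q(q)$, with
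\begin{equation}\label{eq:deg}
\deg F_i\le2P_i-P_{i-1}-P_{i+1}.
\end{equation}
A negative bound on a degree means that the polynomial is zero. For $x,y\in\Z$, put $W_0(x,y)=\delta_{x,0}$ and, for $k\ge1$,
\begin{equation}\label{eq:W}
W_k(x,y)=\sum_{N_1,\dots,N_{k-1}\in\Z}\ \prod_{i=1}^kq^{(N_i-N_{i-1})^2}F_i(q^{-N_i})\qb{P_i-N_{i-1}-N_{i+1}}{2N_i-N_{i-1}-N_{i+1}},
\end{equation}
where $N_0=0$, $N_k=x$ and $N_{k+1}=y$. Only concave sequences contribute. So the sum is finite, and $W_k(x,y)\ne0$ implies $(k+1)x\ge ky$.

\begin{Lemma}\label{lem:rank1}
For each $k\ge0$ there are polynomials $A_x$ and $B_y$, for $x,y\in\Z$, such that
\[
W_k(x,y)=A_x(q^{-y})+q^{-(y-x)^2-x}B_y(q^{-x}),\qquad \deg A_x\le P_k-2x,\quad\deg B_y\le2y-P_{k+1}-2 .
\]
In particular, $W_k(x,y)=0$ if $P_k-2x<0$ and $P_{k+1}-2y\ge-1$.
\end{Lemma}

\begin{proof}
For $k=0$, take $A_x=\delta_{x,0}$ and $B_y=0$. Let $k\ge1$, and let $A$, $B$ denote the polynomials for $k-1$. Writing $w=N_{k-1}$, we have
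\[
W_k(x,y)=F_k(q^{-x})\sum_wW_{k-1}(w,x)\,q^{(x-w)^2}\qb em,
\]
where $e=P_k-w-y$ and $m=2x-w-y$. Put $p=e-m=P_k-2x$. Then
\[
W_{k-1}(w,x)=A_w(q^{-x})+q^{-(x-w)^2-w}B_x(q^{-w}),\qquad\deg B_x\le-p-2 .
\]

The term with $B_x$ contributes nothing. This is clear if $p\ge-1$. If $p\le-2$, then $q^{-w}B_x(q^{-w})$ is, as a function of $w$, a linear combination of the $q^{jm}$ with $1\le j\le-p-1$. For these $j$, the finite sum $\sum_m\qb{p+m}mq^{jm}$ vanishes by \eqref{eq:qbt}.

Lemma~\ref{lem:reflect} now gives $W_k(x,y)=S_1+S_2$, where
\begin{align*}
S_1&=F_k(q^{-x})\sum_wA_w(q^{-x})\,q^{(x-w)^2}\qb ep,\\
S_2&=F_k(q^{-x})\sum_wA_w(q^{-x})\,(-1)^mq^{(x-w)^2-\binom{m+1}2}H_e(q^{-m}).
\end{align*}
We show that both sums are finite and have the required form.

Fix $x$. If $p<0$, then $S_1=0$. If $p\ge0$, then $A_w(q^{-x})=W_{k-1}(w,x)$, so only those $w$ with $(k-1)x/k\le w\le P_{k-1}/2$ contribute. This finite range does not depend on $y$. Each $\qb ep$ is a polynomial of degree $p$ in $q^{-y}$. So $S_1$ is a polynomial in $q^{-y}$ of degree at most $P_k-2x$.

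Fix $y$. Only those $w$ with $P_k-y<w\le P_{k-1}/2$ contribute to $S_2$, and this finite range does not depend on $x$. For such a $w$, neither $e$ nor $(-1)^m$ depends on $x$, and
\[
(x-w)^2-\binom{m+1}2=-(y-x)^2-x+\Bigl(w^2+y^2-\binom{w+y}2\Bigr).
\]
The remaining factor $A_w(q^{-x})F_k(q^{-x})H_e(q^{w+y-2x})$ is a polynomial in $q^{-x}$ of degree at most
\[
(P_{k-1}-2w)+(2P_k-P_{k-1}-P_{k+1})+2(w+y-P_k-1)=2y-P_{k+1}-2 .
\]
So $S_2$ is $q^{-(y-x)^2-x}$ times a polynomial in $q^{-x}$ obeying this bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Let $b\in I$ and $k\ge1$. A \emph{$(b,k)$-class} is the set of all configurations obtained from a given one by changing $N_{b,1},\dots,N_{b,k-1}$ and keeping every other $N_{a,i}$. The weight $|\mm|$ and the vacancy numbers $p_{a,i}$ with $a\in I$, $i\ge k$ are constant on such a class.

\begin{Proposition}\label{prop:class}
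If $p_{b,k}<0$ and $p_{b,k+1}\ge-1$ on a $(b,k)$-class, then the sum of $T(\mm)$ over the class is zero.
\end{Proposition}

\begin{proof}
Write $N_i=N_{b,i}$, and set
\[
\nu_i=n_{b,i}-\sum_{a\ne b}C_{ba}m_{a,i},\qquad P_i=\sum_j\min(i,j)\,\nu_j .
\]
These numbers are constant on the class. We have $\nu_i=2P_i-P_{i-1}-P_{i+1}$ and $p_{b,i}=P_i-2N_i$. By \eqref{eq:N}, the binomials of node $b$ are those in \eqref{eq:W}, with base $q_b$. By \eqref{eq:N} and $d_aC_{ab}=d_bC_{ba}$,
\[
q^{Q(\mm,\nn)}=\mathrm{const}\cdot\prod_{i\ge1}q_b^{(N_i-N_{i-1})^2}z_i^{\nu_i},\qquad z_i=q_b^{-N_i},
\]
where const denotes a factor that is constant on the class.

For $a\ne b$, we have $q_a^{p_{a,i}}=\mathrm{const}\cdot q_a^{-C_{ab}N_i}=\mathrm{const}\cdot z_i^{C_{ba}}$. So the binomial at $(a,i)$ is a polynomial in $z_i^{-1}$ of degree at most $-C_{ba}m_{a,i}$. Since $n_{b,i}\ge0$, the expression
\[
F_i(z_i)=z_i^{\nu_i}\prod_{a\ne b}\qb{p_{a,i}+m_{a,i}}{m_{a,i}}_{q_a}
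\]
is a polynomial in $z_i$ of degree at most $\nu_i$. This is condition \eqref{eq:deg}.

All factors with $i>k$ are constant on the class. Hence the sum over the class is a multiple of $W_k(N_k,N_{k+1})$, with $q_b$ in place of $q$. It vanishes by Lemma~\ref{lem:rank1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Consider a configuration $\mm$ in $\tilde M_{\lambda,\nn}$ with a negative vacancy number. Since $p_{a,i}=\ell_a\ge0$ for large $i$, there is a largest $k$ for which some $p_{a,k}$ is negative. Let $b$ be the first node with $p_{b,k}<0$. The pair $(b,k)$ is determined by the $p_{a,i}$ with $i\ge k$, so it is the same for every member of the $(b,k)$-class of $\mm$. These classes therefore partition the terms of $\tilde M_{\lambda,\nn}-M_{\lambda,\nn}$. On each class $p_{b,k}<0\le p_{b,k+1}$, so each class sums to zero by Proposition~\ref{prop:class}.
\end{proof}

\begin{Remark}
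The proof applies to any symmetrizable generalized Cartan matrix, once the sizes $\sum_ii\,m_{a,i}$ are prescribed. In particular, it also gives the simply-laced identity of \cite{DFK14}. For an example, take $C=(2)$, $d_1=1$, $\lambda=0$, and let $n_3=2$ be the only nonzero entry of $\nn$. The partitions $(1,1,1)$ and $(2,1)$ form a class with $k=2$. Their terms are $q^{-9}\qb{-1}3=-q^{-15}$ and $q^{-13}\qb{-1}1^2=q^{-15}$. \end{Remark}

The same proposition shows that
\begin{equation}\label{eq:wall}
\tilde M_{\lambda,\nn}=0\qquad\text{whenever }\ell_b=-1\text{ for some }b,
\end{equation}
whatever the other $\ell_a$ are. Indeed, for large $k$ every configuration in the sum has $p_{b,k}=p_{b,k+1}=-1$, and the sum splits into $(b,k)$-classes.

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

It remains to identify $\tilde M_{\lambda,\nn}(1)$ with the tensor product multiplicity. This is known \cite{HKOTY99,HKOTT02,KNT02,Her10}. We include a short variant of the argument of \cite{HKOTY99,KNT02}, in which \eqref{eq:wall} identifies the Weyl denominator.

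The definition of $\tilde M_{\lambda,\nn}$ makes sense when $\nn$ has arbitrary integer entries, and we allow this in the next lemma and in Step~1 below. Let $\ee_{a,i}$ be the unit vectors, with $\ee_{a,0}=0$. Given $a\in I$ and $i\ge1$, put
\[
\nn'=\nn-2\ee_{a,i}+\ee_{a,i-1}+\ee_{a,i+1},\qquad\nn''=\nn-\sum_bC_{ba}\ee_{b,i}.
\]
Then $\Lambda_{\nn'}=\Lambda_\nn$ and $\Lambda_{\nn''}=\Lambda_\nn-i\alpha_a$. The following is the recursion for fermionic forms of \cite{HKOTY99,HKOTT02}.

\begin{Lemma}\label{lem:rec}
We have $\tilde M_{\lambda,\nn}(q^{-1})=\tilde M_{\lambda,\nn'}(q^{-1})+q_a^{\,i-P_{a,i}}\tilde M_{\lambda,\nn''}(q^{-1})$.
\end{Lemma}

\begin{proof}
Apply \eqref{eq:pascal} to the binomial at $(a,i)$. Passing from $\nn$ to $\nn'$ lowers $p_{a,i}$ by $1$, keeps the other vacancy numbers, and raises $Q$ by $d_am_{a,i}$. This accounts for the first term. In the second term put $\mm''=\mm-\ee_{a,i}$. The pairs $(\mm,\nn)$ and $(\mm'',\nn'')$ have the same vacancy numbers, and $Q(\mm,\nn)=Q(\mm'',\nn'')+d_a(i-P_{a,i})$.
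\end{proof}

\begin{Proposition}\label{prop:ungraded}
For nonnegative $\nn$ and dominant $\lambda$, we have $\tilde M_{\lambda,\nn}(1)=\mathcal M_{\lambda,\nn}(1)$.
\end{Proposition}

\begin{proof}
We work in $\Z[[e^{-\alpha_a}:a\in I]]$, and let $J$ be the ideal generated by the $e^{-\alpha_a}$. Put
\[
R_\nn=\sum_\lambda\tilde M_{\lambda,\nn}(1)\,e^{\lambda-\Lambda_\nn},\qquad
X_{a,i}=e^{-i\omega_a}\chi_{a,i}\in1+J,\qquad X^\nn=\prod_{a,i}X_{a,i}^{n_{a,i}},
\]
where the sum is over all integral weights. Let $\Pi=\prod_{\alpha>0}(1-e^{-\alpha})$. By the Weyl character formula, it suffices to show that $R_\nn=R_0X^\nn$ and $R_0=\Pi$.

First observe that
\begin{equation}\label{eq:stable}
X_{a,j+1}\equiv X_{a,j}\pmod{J^{j+1}}.
\end{equation}
Indeed, start from the module $U(\n_-[t])v$ defined by the weight of $v$ and the first two relations in \eqref{eq:KR}. The vectors $(f_c\otimes t^n)v$, $n\ge\delta_{ac}$, span a subspace stable under $(\h+\n_+)[t]$. Modulo the submodule they generate, $f_a^{j+1}v$ also spans a stable subspace. So $\KR_{a,j}$ is the quotient of $U(\n_-[t])$ by the left ideal generated by these $f_c\otimes t^n$ and by $f_a^{j+1}$. Only the last generator depends on $j$, and it has height $j+1$.

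\emph{Step 1: $R_\nn=R_0X^\nn$.} By Lemma~\ref{lem:rec} and \eqref{eq:Q}, the differences $D_\nn=R_\nn-R_0X^\nn$ satisfy $D_\nn=D_{\nn'}+e^{-i\alpha_a}D_{\nn''}$ for every $(a,i)$. All $D_\nn$ lie in $J$. Suppose that they all lie in $J^j$. Then $D_\nn$ modulo $J^{j+1}$ depends only on the class of $\nn$ modulo the vectors $2\ee_{a,i}-\ee_{a,i-1}-\ee_{a,i+1}$. Modulo these vectors, $\ee_{a,i}\equiv i\,\ee_{a,1}\equiv i(\ee_{a,j+1}-\ee_{a,j})$. So we may take $\nn=\sum_ac_a(\ee_{a,j+1}-\ee_{a,j})$ with $c_a\in\Z$. Then $P_{a,i}=0$ for $i\le j$, so $R_\nn\equiv R_0$ modulo $J^{j+1}$. Also $X^\nn\equiv1$ by \eqref{eq:stable}. Hence all $D_\nn$ lie in $J^{j+1}$, and by induction they vanish.

\emph{Step 2: $R_0=\Pi$.} Suppose not, and let $c\,e^{-\beta}$ be a nonzero term of $R_0-\Pi$ of least height. Then $\beta\ne0$, and $(\beta,\beta)>0$ gives a node $b$ with $s=\beta(\alpha_b^\vee)\ge1$. Take $\nn=(s-1)\ee_{b,1}$ and $\lambda=\Lambda_\nn-\beta$, so that $\ell_b=-1$. The coefficient of $e^{-\beta}$ in $(R_0-\Pi)X^\nn$ is $c$. Its coefficient in $R_0X^\nn=R_\nn$ is zero by \eqref{eq:wall}. Its coefficient in $\Pi X^\nn$ is that of $e^{\lambda+\rho}$ in $e^\rho\Pi\chi_{b,1}^{s-1}$, where $\rho=\sum_a\omega_a$. This is also zero, since $e^\rho\Pi\chi_{b,1}^{s-1}$ changes sign under the reflection in $\alpha_b$, which fixes $\lambda+\rho$. So $c=0$, a contradiction.
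\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Theorem~\ref{thm:upper}, $M_{\lambda,\nn}(q)-\mathcal M_{\lambda,\nn}(q)$ has nonnegative coefficients. By Theorem~\ref{thm:1} and Proposition~\ref{prop:ungraded}, it vanishes at $q=1$. Hence it is zero.
\end{proof}

It follows that $\ch_q\F_\nn$ does not depend on the parameters $z_l$. It also follows that every function $h_\mm h$ allowed in Section~\ref{sec:upper} comes from a matrix element, which recovers the description of the dual multiplicity space in \cite{Lin25}.

\section{The graded twisted $Q$-system}\label{sec:graded}

The last theorem is now a special case of Lemma~\ref{lem:rec}.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $\nn=2\ee_{a,i}$. Then $P_{a,i}=2i$, and
\[
\nn'=\ee_{a,i-1}+\ee_{a,i+1},\qquad\nn''=-\sum_{b\ne a}C_{ba}\ee_{b,i}
\]
are nonnegative. The module $\KR^\sigma_{a,0}$ is trivial, so $\nn$, $\nn'$ and $\nn''$ describe the three fusion products in the statement. By Theorems~\ref{thm:1} and~\ref{thm:2}, Lemma~\ref{lem:rec} with $q$ replaced by $q^{-1}$ reads
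\[
\mathcal M_{\lambda,\nn}(q)=\mathcal M_{\lambda,\nn'}(q)+q^{d_ai}\mathcal M_{\lambda,\nn''}(q)
\]
for dominant $\lambda$. Multiply by $\ch V(\lambda)$ and sum over $\lambda$.
\end{proof}

\end{document}
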